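\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\dsemi}{\delta^{0}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A Short Proof for Balanced Cycles in\\ Regular Multipartite Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a cycle in a $c$-partite tournament $k$-balanced if it meets every partite class in $k$ vertices. Chang, Wang, Wei and Yan recently showed that a regular $c$-partite tournament, $c\ge3$, whose class size $r$ exceeds an absolute constant has a $k$-balanced cycle for all $1\le k\le r$, except possibly when $(c,k)=(4,1)$. We give a short proof of this theorem which needs no Regularity Lemma, Blow-up Lemma or robust expansion. The main step is an elementary check of Hall's condition, which shows that a nearly regular multipartite tournament with equal classes is Hamiltonian unless it is close to a blow-up of a directed triangle.
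\end{abstract}

\section{Introduction}\label{sec:intro}

The study of cycles in tournaments starts from two classical theorems. A strongly connected tournament is Hamiltonian, by Camion~\cite{Camion}, and is even vertex-pancyclic, by Moon~\cite{Moon}.

Orienting the edges of a complete $c$-partite graph gives a \emph{$c$-partite tournament}. It is \emph{regular} if all its indegrees and outdegrees are equal. The classes then have a common size $r$, and these degrees equal $(c-1)r/2$. Yeo showed that regular $c$-partite tournaments are Hamiltonian~\cite{YeoHamilton}, and vertex-pancyclic if $c\ge5$~\cite{YeoVertex}. For $c=3$, the blow-up of a directed triangle shows that only lengths divisible by three can be guaranteed. Volkmann expected all of these to occur.

\begin{conjecture}[Volkmann~\cite{Volkmann}]\label{conj:V}
A regular tripartite tournament with class size $r$ has cycles of all the lengths $3,6,\ldots,3r$.
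\end{conjecture}

A cycle is \emph{$k$-balanced} if it meets every class in exactly $k$ vertices. Volkmann and Winzen studied such cycles for $k$ close to $r$ and made the following conjecture, whose case $k=1$ they proved in~\cite{VWStrong}.

\begin{conjecture}[Volkmann and Winzen~\cite{VWCycles}]\label{conj:VW}
If $c\ge5$ and $1\le k\le r$, then a regular $c$-partite tournament with class size $r$ has a $k$-balanced cycle.
\end{conjecture}

Examples of Volkmann~\cite{Vo1999} show that this statement is false for $(c,k)=(4,1)$. For large $r$, both conjectures follow from the main theorem of Chang, Wang, Wei and Yan~\cite{CWWY}.

\begin{theorem}[Chang, Wang, Wei and Yan~\cite{CWWY}]\label{thm:main}
There is an absolute constant $r_0$ with the following property. If $c\ge3$, $r\ge r_0$, $1\le k\le r$ and $(c,k)\ne(4,1)$, then every regular $c$-partite tournament with class size $r$ has a $k$-balanced cycle.
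\end{theorem}

The hardest case in~\cite{CWWY} is $c=3$. It uses the Regularity Lemma, the Blow-up Lemma and two results on robust outexpanders. It also uses a stability theorem of Di Braccio, Lada, Patel, Pehova and Skokan~\cite{DBLPPS}, together with their lemmas on linear forests and Hamilton cycles near a one-parameter family of extremal tournaments.

We prove Theorem~\ref{thm:main} without any of these tools. We keep $k$ random vertices of each class and look only for a cycle factor on them, since a 1997 theorem of Yeo then supplies a Hamilton cycle. As the chosen classes have exactly equal sizes, Hall's condition can fail only near the blow-up of a directed triangle, and the rest of the extremal family never appears. The one remaining case is settled by a greedy choice or by a single matching. For short cycles with $c=4$, we replace the counting and extension argument of~\cite{CWWY} by an explicit cycle in a sample of bounded size.

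Several ideas come from earlier work. From~\cite{CWWY} we take the division into long and short cycles, the random choice of vertices, and the deletion of three-vertex segments in the extremal case. Our treatment of short cycles for $c\ge5$ is a streamlined form of theirs. Checking connectivity and Hall's condition from degree bounds follows Yeo~\cite{YeoNear}, whose theorem covers Lemmas~\ref{lem:merge} and~\ref{lem:hall} when $c\ge4$, but not when $c=3$. Sorting the edges of a tripartite tournament by cyclic direction is done in~\cite{DBLPPS}. The link between diamonds and skew conference matrices behind Lemma~\ref{lem:diamond} is well known; see~\cite{BBLZ}. We do not revisit the separate theorem of~\cite{CWWY} on factors with two cycles.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:four} proves Theorem~\ref{thm:main} for $c\ge4$, by lemmas most of which also apply to $c=3$. Section~\ref{sec:three} completes the tripartite case.

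\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Paths and cycles are directed, and $c\ge3$ throughout. We write $d^+(v,X)$ and $d^-(v,X)$ for the numbers of outneighbors and inneighbors of $v$ in $X$, and $e(X,Y)$ for the number of edges from $X$ to $Y$. The least indegree or outdegree in a digraph $H$ is $\dsemi(H)$. A vertex $x$ \emph{dominates} $y$, written $x\to y$, if $xy$ is an edge, and $X\to Y$ means that $x\to y$ for all $x\in X$ and $y\in Y$. A \emph{source} has no inneighbor and a \emph{sink} has no outneighbor.

A \emph{cycle factor} is a spanning subdigraph with all indegrees and outdegrees equal to $1$. A digraph on more than $t$ vertices is \emph{$t$-connected} if it is strongly connected after the deletion of any set of fewer than $t$ vertices.

A $c$-partite tournament $H$ is \emph{$\eps$-nearly regular} if its classes have a common size $k$ and
\[
\dsemi(H)\ge(1-\eps)(c-1)k/2 .
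\]
All its indegrees and outdegrees are then at most $(1+\eps)(c-1)k/2$.

Let $G$ have classes $V_1,\ldots,V_c$. A \emph{transversal} of $G$ is a tournament induced by one vertex from each class. A \emph{$k$-sample} of $G$ is $G[U_1\cup\dots\cup U_c]$, where the $U_i\subseteq V_i$ are independent, uniformly random $k$-sets. A Hamilton cycle of a $k$-sample is a $k$-balanced cycle of $G$.

\subsection{Results on multipartite tournaments}

\begin{proposition}[Camion~\cite{Camion}]\label{prop:camion}
A strongly connected tournament on at least three vertices is Hamiltonian.
\end{proposition}

\begin{proposition}[Yeo~\cite{YeoHamilton}]\label{prop:yeo}
Let $H$ be a multipartite tournament with at most $k$ vertices in each class. If $H$ is $(\lfloor k/2\rfloor+1)$-connected and has a cycle factor, then $H$ is Hamiltonian.
\end{proposition}

\begin{proposition}\label{prop:average}
Let $X\ne\emptyset$ and $Z$ be disjoint vertex sets of a $c$-partite tournament $H$. If $X\cup Z$ contains all outneighbors, or all inneighbors, of the vertices of $X$, then $\dsemi(H)\le\frac{c-1}{2c}|X|+|Z|$.
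\end{proposition}

\begin{proof}
Being $c$-partite, $H[X]$ has at most $\frac{c-1}{2c}|X|^2$ edges. So its average outdegree and its average indegree are at most $\frac{c-1}{2c}|X|$.
\end{proof}

\subsection{Other tools}

We need three standard consequences of Hall's marriage theorem.

\begin{proposition}\label{prop:hall}
\textnormal{(i)} A digraph with no cycle factor has a vertex set $S$ with $|N^+(S)|<|S|$, where $N^+(S)$ is the set of all outneighbors of vertices of $S$.

\textnormal{(ii)} The edges of a digraph with all indegrees and outdegrees equal to $r$ can be partitioned into $r$ cycle factors.

\textnormal{(iii)} A bipartite graph with $n$ vertices on each side and minimum degree at least $n/2$ has a perfect matching.
\end{proposition}

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:erdos}
Given $c$, $k$ and $\alpha>0$, the following holds for all large $r$. If $V_1,\ldots,V_c$ are sets of size $r$ and $\mathcal F\subseteq V_1\times\dots\times V_c$ has at least $\alpha r^c$ members, then $W_1\times\dots\times W_c\subseteq\mathcal F$ for some $k$-sets $W_i\subseteq V_i$.
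\end{lemma}

\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem:hoeffding}
Let $U$ be the union of independent, uniformly random $k$-subsets of $q$ disjoint finite sets. Let $X=\sum_{u\in U}g(u)$, where $g$ is a fixed function with values in $[0,1]$. Then $\PP(|X-\EE X|\ge t)\le2\exp(-2t^2/(qk))$ for all $t>0$.
\end{lemma}

\section{Balanced cycles with at least four classes}\label{sec:four}

\subsection{Long cycles}

\begin{lemma}\label{lem:sample}
For each $\eps>0$ there is an integer $N(\eps)$ such that the following holds. If $G$ is a regular $c$-partite tournament with class size $r\ge k$, and $ck\ge N(\eps)$, then a $k$-sample of $G$ is $\eps$-nearly regular with probability at least $3/4$.
\end{lemma}

\begin{proof}
Let $U$ be the vertex set of the sample. For $v\in V_i$, the variable $d^+(v,U)$ has mean $(c-1)k/2$ and does not depend on $U_i$. By Lemma~\ref{lem:hoeffding}, it deviates from its mean by $\eps(c-1)k/2$ or more with probability at most $2e^{-\eps^2(c-1)k/2}\le2e^{-\eps^2ck/3}$. Hence the expected number of vertices of $U$ with such a deviation is at most $2ck\,e^{-\eps^2ck/3}$, which is at most $1/4$ when $ck$ is large. Since $d^+(v,U)+d^-(v,U)=(c-1)k$, the lemma follows.
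\end{proof}

\begin{lemma}\label{lem:merge}
A $\frac1{20}$-nearly regular $c$-partite tournament with a cycle factor is Hamiltonian.
\end{lemma}

\begin{proof}
Let $H$ be such a tournament, with class size $k$. By Proposition~\ref{prop:yeo}, it is enough to show that $H-Z$ is strongly connected whenever $|Z|\le k/2$. If it is not, then its vertices split into two nonempty sets with no edge from the first to the second. Applying Proposition~\ref{prop:average} to the smaller set gives
\[
\dsemi(H)\le\frac{c-1}{4c}(ck-|Z|)+|Z|\le\frac{(c-1)k}{4}+\frac56|Z|\le\frac{11}{24}(c-1)k .
\]
This contradicts $\dsemi(H)\ge\frac{19}{40}(c-1)k$.
\end{proof}

\begin{lemma}\label{lem:hall}
Let $H$ be a $\frac1{20}$-nearly regular $c$-partite tournament with class size $k$ that is not Hamiltonian. Then $c=3$, and there are vertex sets $S,T$ with
\[
e(S,T)=0,\qquad |S|+|T|>3k,\qquad |S\cap T|>2k/3 .
\]
\end{lemma}

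\begin{proof}
By Lemma~\ref{lem:merge}, $H$ has no cycle factor. Take $S$ as in Proposition~\ref{prop:hall}(i) and let $T=V(H)\setminus N^+(S)$. Then $e(S,T)=0$ and $|S|+|T|>ck$. Reversing all edges exchanges the roles of $S$ and $T$, so we may assume that $|S|\le|T|$. Put
\[
Y=S\cap T,\qquad R=S\setminus T,\qquad Z=V(H)\setminus(S\cup T).
\]
We have $|Y|-|Z|=|S|+|T|-ck>0$. As $Y$ spans no edge, it lies in one class, so $|Z|<|Y|\le k$. Also $|R|\le(ck-|Y|-|Z|)/2\le ck/2-|Z|$.

All outneighbors of vertices of $S$ lie in $R\cup Z$. Hence $\dsemi(H)\le\frac{c-1}{2c}|R|+|Z|$. This follows from Proposition~\ref{prop:average} if $R\ne\emptyset$, and from the outdegree of a vertex of $Y$ otherwise. Therefore
\[
\frac{19}{40}(c-1)k\le\frac{(c-1)k}{4}+\frac{c+1}{2c}|Z|,
\qquad\text{that is,}\qquad
|Z|\ge\frac{9c(c-1)}{20(c+1)}\,k .
\]
For $c\ge4$ this gives $|Z|\ge27k/25$, which is impossible. So $c=3$ and $|Y|>27k/40>2k/3$.
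\end{proof}

Lemmas~\ref{lem:sample} and~\ref{lem:hall} give a $k$-balanced cycle whenever $c\ge4$ and $ck\ge N(1/20)$.

\subsection{Short cycles}

In a multipartite tournament, let $s(x,y)$ be $1$ if $x\to y$, be $-1$ if $y\to x$, and be $0$ otherwise. Put $s(x)=\sum_y s(x,y)=d^+(x)-d^-(x)$. A \emph{diamond} is a four-vertex tournament that has a source or a sink, but not both. Its other three vertices form a directed triangle.

\begin{lemma}\label{lem:transversal}
Let $D$ be a uniformly random transversal of a regular $c$-partite tournament, and let $p$ be the probability that $D$ is strongly connected. If $c\ne4$, then $p\ge1/8$. If $c=4$, then $D$ is a diamond with probability at least $1-2p$.
\end{lemma}

\begin{proof}
Condition on the vertex $v$ chosen from one class. The other $c-1$ vertices are outneighbors of $v$ independently, with probabilities whose sum is $(c-1)/2$. By the AM--GM inequality, $v$ is a source of $D$ with probability at most $2^{1-c}$. So $D$ has a source with probability at most $c\,2^{1-c}$, and the same holds for a sink.

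If $c=3$, then $D$ is strongly connected unless it has a source, so $p\ge1/4$.

If $c=4$, then $D$ is strongly connected exactly when it has neither a source nor a sink. By inclusion--exclusion, it has both with probability at most $\frac12+\frac12-(1-p)=p$. Thus it fails to be a diamond with probability at most $2p$.

Let $c\ge5$, and put $X=\sum_{v\in V(D)}s(v)^2$, where $s$ is computed in $D$. Given $v$, the value $s(v)$ is a sum of $c-1$ independent signs and has mean $0$. Hence $\EE X\le c(c-1)$. If $D$ is not strongly connected, then $Q\to V(D)\setminus Q$ for a set $Q$ of some size $q$ with $0<q<c$. The sum of $s(v)$ is $q(c-q)$ over $Q$ and $-q(c-q)$ over its complement. The Cauchy--Schwarz inequality gives
\[
X\ge q^2(c-q)^2\Bigl(\frac1q+\frac1{c-q}\Bigr)=cq(c-q)\ge c(c-1).
\]
If in addition $D$ has no source or sink, then $2\le q\le c-2$, and so $X\ge2c(c-2)\ge\frac32c(c-1)$. Let $p_1\le2c\,2^{1-c}\le5/8$ be the probability that $D$ has a source or a sink. Taking expectations, we get $p_1+\frac32(1-p-p_1)\le1$. Thus $p\ge(1-p_1)/3\ge1/8$.
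\end{proof}

\begin{lemma}\label{lem:diamond}
Let $H$ be a $\frac1{20}$-nearly regular $4$-partite tournament with class size $m$, all of whose transversals are diamonds. Then $H$ has a $k$-balanced cycle for $2\le k\le m/4$.
\end{lemma}

\begin{proof}
Let $U_1,\ldots,U_4$ be the classes, and let $x,y,z,w$ lie in distinct classes. If $y,z,w$ form a directed triangle, then $x$ is the source or sink of the diamond, so $(s(x,y),s(x,z),s(x,w))=\pm(1,1,1)$. Otherwise, say $y\to z\to w$ and $y\to w$. Then either $y$ is the source and $x\to z\to w\to x$, or $w$ is the sink and $x\to y\to z\to x$. So the same vector is $\pm(1,-1,1)$. In both cases $y,z,w$ determine this vector up to sign.

Consequently, for $x,x'\in U_i$, the product $s(x,u)s(x',u)$ takes the same value at any two vertices $u\notin U_i$ from different classes. It is therefore constant outside $U_i$, which means that $s(x,\cdot)=\pm s(x',\cdot)$.

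Fix vertices $v_i\in U_i$. After relabeling the classes and possibly reversing all edges, we may assume that $v_1\to\{v_2,v_3,v_4\}$ and $v_2\to v_3\to v_4\to v_2$. For $x\in U_i$, define $\sigma(x)=\pm1$ by $s(x,\cdot)=\sigma(x)s(v_i,\cdot)$. Then
\begin{equation}\label{eq:switch}
s(x,y)=\sigma(x)\sigma(y)P_{ij}\quad(x\in U_i,\ y\in U_j),
\qquad\text{where}\quad
P=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}.
\end{equation}
Let $\tau_j=\sum_{y\in U_j}\sigma(y)$, so that $s(v_i)=\sum_jP_{ij}\tau_j$. Since $P^{\top}P=3I$, we have $3\tau_j=\sum_iP_{ij}s(v_i)$, and hence $|\tau_j|\le\max_i|s(v_i)|\le3m/20$. So each class has at least $m/4\ge k$ vertices of each sign.

Consider the cyclic word
\[
i_1i_2\cdots i_{4k}=(12)^{k-1}(34)^{k-1}1234,
\]
in which each letter occurs $k$ times. Its consecutive pairs $ij$ with $P_{ij}=-1$ are $21$ and $43$, which occur $k-2$ times each, and $41$, which occurs twice. Their number is even, so there are signs $\sigma_1,\ldots,\sigma_{4k}$ with $\sigma_\ell\sigma_{\ell+1}=P_{i_\ell i_{\ell+1}}$ for all $\ell$ modulo $4k$. Choose distinct vertices $x_\ell\in U_{i_\ell}$ with $\sigma(x_\ell)=\sigma_\ell$. By~\eqref{eq:switch}, $x_1x_2\cdots x_{4k}x_1$ is a $k$-balanced cycle.
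\end{proof}

\begin{lemma}\label{lem:short}
Fix $c\ge3$ and $k\ge1$ with $(c,k)\ne(4,1)$. If $r$ is large enough, then every regular $c$-partite tournament $G$ with class size $r$ has a $k$-balanced cycle.
\end{lemma}

\begin{proof}
Let $m=\max\{4k,N(1/20)\}$ and $\xi=1/(8m^4)$. Let $r\ge m$ be large, and let $p$ be as in Lemma~\ref{lem:transversal}.

Suppose that $p\ge\xi$. By Proposition~\ref{prop:camion}, at least $\xi r^c$ transversals are Hamiltonian. So we can label the classes in such a way that $v_1v_2\cdots v_cv_1$ is a cycle for at least $\xi r^c/c!$ tuples in $V_1\times\dots\times V_c$. Lemma~\ref{lem:erdos} gives $k$-sets $W_i\subseteq V_i$ with $W_1\to W_2\to\dots\to W_c\to W_1$. Going round these sets $k$ times yields the cycle.

Suppose that $p<\xi$. Then $c=4$ by Lemma~\ref{lem:transversal}, so $k\ge2$. In an $m$-sample of $G$, the expected number of transversals that are not diamonds is at most $2pm^4<1/4$. By Lemma~\ref{lem:sample}, some $m$-sample has no such transversal and is $\frac1{20}$-nearly regular. Now apply Lemma~\ref{lem:diamond}.
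\end{proof}

Only finitely many pairs $(c,k)$ have $ck<N(1/20)$. We take $r_0$ large enough for Lemma~\ref{lem:short} to cover all of them other than $(4,1)$. This proves Theorem~\ref{thm:main} for $c\ge4$.

\section{Balanced cycles in the tripartite case}\label{sec:three}

Call a regular tripartite tournament with class size $r$ \emph{extremal} if $e(X,Y)\le10^{-4}r^2$ for some two distinct classes $X,Y$.

\subsection{The non-extremal case}

\begin{lemma}\label{lem:structure}
Let $0<\eps\le1/20$, and let $H$ be an $\eps$-nearly regular tripartite tournament with class size $k$ that is not Hamiltonian. Then its classes can be labeled $A,B,C$ so that $e(B,A)\le5\eps k^2$.
\end{lemma}

\begin{proof}
Put $\theta=\eps k$, and take $S,T$ from Lemma~\ref{lem:hall}. Reversing all edges if necessary, we may assume that $|S|\le|T|$, so $|T|>3k/2$. Let $B$ be the class containing the independent set $S\cap T$. For a class $X$, write $S_X=S\cap X$ and $T_X=T\cap X$. Since $e(S,T)=0$, every vertex of $T$ dominates all vertices of $S$ outside its own class. All indegrees and outdegrees are at most $k+\theta$, so
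\begin{equation}\label{eq:local}
S_X\ne\emptyset\ \Longrightarrow\ |T\setminus X|\le k+\theta,
\qquad\qquad
T_X\ne\emptyset\ \Longrightarrow\ |S\setminus X|\le k+\theta .
\end{equation}

We have $|T\setminus A|+|T\setminus C|=|T|+|T_B|>\frac32k+\frac23k>2(k+\theta)$. By~\eqref{eq:local}, $S$ misses $A$ or $C$, say $S_C=\emptyset$. Since $|S_A|+|T_A|\le k$ and $|S|+|T|>3k$, the set $T_C$ is nonempty. Thus~\eqref{eq:local} gives $|S|\le k+\theta$. As $S_B\ne\emptyset$, it also gives $|T|\le2k+\theta$. Using $|S|+|T|>3k$ once more, we obtain
\[
|T|>2k-\theta\qquad\text{and}\qquad|S|>k-\theta .
\]

If $S_A\ne\emptyset$, then $|T_A|\ge|T|-(k+\theta)>k-2\theta$ by~\eqref{eq:local}. Hence $|S_A|<2\theta$ and $|S_B|>k-3\theta$.

If $S_A=\emptyset$, then $S\subseteq B$, so $|S_B|>k-\theta$ and $|T_A|+|T_C|>k$. By symmetry we may assume that $|T_A|\ge|T_C|$. Every vertex of $T_A\cup T_C$ dominates $S$, and so has fewer than $2\theta$ other outneighbors. Counting the edges between $T_A$ and $T_C$ gives
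\[
|T_A||T_C|\le2\theta(|T_A|+|T_C|)\le4\theta|T_A| .
\]
Hence $|T_C|\le4\theta$ and $|T_A|>k-4\theta$.

In both cases $|B\setminus S|+|A\setminus T|<5\theta$. Every edge from $B$ to $A$ starts outside $S$ or ends outside $T$, so $e(B,A)\le5\theta k$.
\end{proof}

\begin{lemma}\label{lem:nonextremal}
There is an absolute constant $k_0$ such that every non-extremal regular tripartite tournament $G$ with class size $r$ has a $k$-balanced cycle for $k_0\le k\le r$.
\end{lemma}

\begin{proof}
Let $\eps=10^{-5}$ and take a $k$-sample of $G$. Let $X,Y$ be distinct classes of $G$, with sampled subsets $X',Y'$. We apply Lemma~\ref{lem:hoeffding} first to $g(x)=d^+(x,Y)/r$ on $X$, and then, given $X'$, to $g(y)=d^-(y,X')/k$ on $Y$. With probability at least $1-4e^{-2\eps^2k}$, we get
\[
\frac{e(X',Y')}{k^2}\ge\frac{e(X',Y)}{kr}-\eps\ge\frac{e(X,Y)}{r^2}-2\eps>8\eps .
\]
For large $k$, Lemma~\ref{lem:sample} now shows that some $k$-sample is $\eps$-nearly regular and satisfies this bound for all six ordered pairs $(X,Y)$. That sample is Hamiltonian by Lemma~\ref{lem:structure}.
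\end{proof}

\subsection{The extremal case}

\begin{lemma}\label{lem:extremal}
Every extremal regular tripartite tournament $G$ with class size $r$ has a $k$-balanced cycle for $1\le k\le r$.
\end{lemma}

\begin{proof}
Give the classes the cyclic order $A,B,C$, where $e(B,A)\le10^{-4}r^2$. An edge is \emph{forward} if it goes from a class to the next one, and \emph{backward} otherwise. A vertex $v$ has $r$ outneighbors, and it has $r$ neighbors in the next class. So the numbers of backward edges leaving and entering $v$ are equal, say to $b(v)$. Summing over each class gives $e(B,A)=e(A,C)=e(C,B)$, and this number is the sum of $b(v)$ over any one class.

Call $v$ \emph{good} if $b(v)\le0.01r$, and \emph{bad} otherwise. Each class has at most $0.01r$ bad vertices. A good vertex dominates all but at most $0.01r$ vertices of the next class, and is dominated by all but at most $0.01r$ vertices of the previous class.

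\medskip
\noindent\textbf{Case 1.} $k\le0.97r$.

Starting in $A$, greedily choose a path of forward edges on $3k$ good vertices whose last vertex dominates the first. At each step we must avoid at most $k-1$ used vertices, $0.01r$ bad vertices and $0.01r$ vertices not dominated by the current end. At the last step we also avoid at most $0.01r$ vertices that do not dominate the first vertex. In total fewer than $r$ vertices of the class are excluded, so the path exists. It closes to a $k$-balanced cycle.

\medskip
\noindent\textbf{Case 2.} $k>0.97r$.

There are at most $3\cdot10^{-4}r^2$ backward edges. By Proposition~\ref{prop:hall}(ii), some cycle factor $F$ of $G$ contains at most $0.01r$ of them. Let $M$ be the set of edges of $F$ that go from a good vertex of $C$ to a good vertex of $A$. Of the $r$ edges of $F$ leaving $C$, at most $0.01r$ are backward, at most $0.01r$ have a bad tail, and at most $0.01r$ have a bad head in $A$. Hence $|M|\ge0.97r$.

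Discarding backward edges again, at least $0.96r$ vertices of $B$ come directly after a head of $M$ in $F$. Likewise, at least $0.96r$ vertices of $B$ come directly before a tail of $M$. So at least $0.92r$ vertices $y\in B$ have both properties. For each of them, the component of $F-M$ containing $y$ is a path $xyz$ with $x\in A$ and $z\in C$.

Delete the vertices of $t=r-k<0.03r$ of these components from $G$ and from $F-M$. Call the results $H$ and $F'$. The classes of $H$ have size $k$, and $F'$ is a spanning union of disjoint cycles and paths. The last vertices of the paths form a set $C'\subseteq C$ and the first vertices form a set $A'\subseteq A$. Both sets consist of good vertices and have size $|M|-t\ge0.94r$.

The edges from $C'$ to $A'$ form a bipartite graph of minimum degree at least $|A'|-0.01r\ge|A'|/2$. By Proposition~\ref{prop:hall}(iii) it has a perfect matching, and adding this matching to $F'$ gives a cycle factor of $H$. Finally, $\dsemi(H)\ge r-2t=k-t\ge\frac{19}{20}k$. So $H$ is Hamiltonian by Lemma~\ref{lem:merge}.
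\end{proof}

For $c=3$, Lemmas~\ref{lem:nonextremal} and~\ref{lem:extremal} cover every $k$ with $k_0\le k\le r$. After enlarging $r_0$, Lemma~\ref{lem:short} covers the finitely many values $k<k_0$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
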